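\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\coalg}[1]{\mathsf{coalg}(#1)}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\tree}{\mathsf{tree}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\rec}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\cst}[1]{\ulcorner #1 \urcorner}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\How}{\mathrel{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Denotational Semantics of Unguarded Recursion\\ for Monotone Specifications}
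\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bialgebraic semantics, the rules of a language determine a compositional and fully abstract
denotational model on the final coalgebra. Plotkin raised the problem of extending this theory to
recursion in 2001. The existing general treatments either require guardedness, or move to ordered
categories and give up ordinary behavioural equivalence.
We solve the problem for \emph{monotone} specifications, which may use lookahead, over any set functor
ordered by pointed DCPOs. We define a partial fixed point operator that depends only on the type of
behaviour, and prove that it computes the meaning of every recursive definition, guarded or not, in every
such language. In particular, behavioural equivalence is a full congruence for recursion.
The congruence result extends to recursion at all simple types.
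\end{abstract}

\section{Introduction}\label{sec:intro}

Structural operational semantics (SOS) describes a language by rules, and a rule format guarantees good
properties for every language whose rules have a certain shape. Turi and Plotkin~\cite{TP97} recast formats
as distributive laws between a functor $\Sigma$ of syntax and a functor $B$ of behaviour. Their theory gives
more than a congruence theorem. It makes the final $B$-coalgebra into a $\Sigma$-algebra, and the resulting
denotational semantics identifies two programs exactly when they are behaviourally equivalent.
Since $B$ is a parameter, this covers nondeterministic, probabilistic and weighted systems at once.

General recursion is missing from this picture. Its operational meaning is easy to state. For labelled
transition systems, the solution $\rec{x}{x=t}$ of an equation $x = t$ is governed by the rule
\begin{equation}\label{eq:rec-rule}
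\frac{t[\rec{x}{x=t}/x] \xrightarrow{\ell} y}{\rec{x}{x=t} \xrightarrow{\ell} y}
\end{equation}
A denotational semantics has to obtain the same behaviour as a fixed point of the function denoted by $t$,
by inspecting \emph{only that function}. There may be many fixed points to choose from.
In CCS, the equation
\begin{equation}\label{eq:ambiguous}
x = x + \la.x
\end{equation}
is solved both by the process $p$ with $p = \la.p$ and by the process $q$ with $q = \la.q + \la.0$.
Rule~\eqref{eq:rec-rule} selects $p$. If operators can look ahead, as in
\[
\frac{x \xrightarrow{\la} y \qquad y \xrightarrow{\la} z}{\sigma(x) \xrightarrow{\la} z}
\]
then even the guarded equation $x = \la.\sigma(x)$ has many solutions.

The usual remedy is to take a least fixed point, but a well-known convexity argument shows that no order
will do. Suppose that bisimilarity classes carry a partial order for which choice and prefixing are monotone
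and recursion denotes least fixed points. Then $0 = \rec{x}{x=x}$ is the least element, so
\[
\la.0 + \la.\lb.\lc.0 \;\leq\; \la.0 + \la.\lb.0 + \la.\lb.\lc.0 \;\leq\; \la.0 + \la.\lb.\lc.0 \,,
\]
although the first two processes are not bisimilar.
Plotkin~\cite{Plotkin01} took up the problem of adapting bialgebraic semantics to recursion by means of orders.
He judged the outcome unsatisfactory, because of the difficulties that come with prebisimulations.

In the present paper we solve this problem for rules without negative premises, keeping behavioural
equivalence as it is. Our starting point is an idea of Rot~\cite{Rot17}. He showed that, when the sets $BX$
are pointed DCPOs, monotone rules have a \emph{least} model over every coalgebra of generators, and that
these least models form a lifting of the term monad. The order is used to build transition structures, and is never
imposed on the set of behaviours. We apply this construction to terms with recursion, and observe that it
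compares the operational solution of an equation with every other solution. The comparison is a simulation
that relates only instances of one and the same context. This is enough to single out the operational solution.

Our main result (Theorem~\ref{thm:main}) is that every system of recursive equations denotes the
\emph{canonical fixed point} of its right-hand sides. Canonical fixed points are defined by a transfinite
sequence of simulation relations, without reference to a signature or to rules. The systems may be unguarded,
nested and infinite, and operators may have infinite arity and arbitrary lookahead. We obtain a compositional,
fully abstract denotational semantics. We also obtain that behavioural equivalence is a \emph{full congruence}:
the right-hand sides of recursive equations may be replaced by equivalent open terms. In the last part of the paper we
extend the congruence result and the description of fixed points to recursion at all simple types, for operators of finite arity.

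\paragraph{Related work}
Klin~\cite{Klin04} adds recursive constructs to bialgebraic semantics in CPO-enriched categories, where they
denote least fixed points. By the argument above, such a semantics cannot capture bisimilarity for CCS.
Milius, Moss and Schwencke~\cite{MMS13} stay with ordinary final coalgebras, and treat guarded definitions,
which have unique solutions. Recent work on bialgebraic denotational semantics~\cite{GPTUV26} concerns
higher-order types of behaviour, which is a different direction.

For labelled transition systems, full congruence formats are due to Rensink~\cite{Rensink00} and
van Glabbeek~\cite{vG17}; see also~\cite{vG19}, and~\cite{vG25} for guarded recursion. Van Glabbeek's
theorem covers the whole tyft/tyxt format, of which we recover the pure tyft rules. We know of no earlier
published format for full congruence that is parametric in the type of behaviour.

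The closest earlier work on the denotational side is by Levy~\cite{Levy12}. For a particular process calculus,
he characterises a recursive program by taking least fixed points along the nested simulation preorders of
Groote and Vaandrager~\cite{GV92}; see also~\cite{Levy06}. Our definition of canonical fixed point is a
coalgebraic version of his idea. What is new is that it works for every ordered functor and every monotone
specification, with no assumption on composition of simulations.
Section~\ref{sec:higher} uses Howe's closure and its transitive closure trick~\cite{Howe96,Pitts11}.
General versions of that method, such as~\cite{DGL17}, assume a relator that interacts well with suprema.
We replace this assumption by another least model.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} recalls coalgebras, ordered functors and terms with recursion.
Nested similarity and canonical fixed points are defined in Section~\ref{sec:nested}.
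Section~\ref{sec:spec} introduces monotone specifications and proves two lemmas on their least models.
The main result is in Section~\ref{sec:den}, and Section~\ref{sec:higher} treats higher types.

\paragraph{Notation}
We work in $\Set$, with the axiom of choice. The identity relation on $X$ is $\Delta_X$, and
$[f,g]$ is the copairing of $f$ and $g$. Relations and orders are extended pointwise to functions and
tuples: $f \mathrel{R} g$ means that $f(x) \mathrel{R} g(x)$ for all $x$. We write $\vec{t}$ for a family
of arguments, and $\ell$ for an element of a set $A$ of labels.

\section{Coalgebras, orders and terms}\label{sec:prelim}

\subsection{Coalgebras}

A \emph{coalgebra} for a functor $B \colon \Set \to \Set$ is a set $X$ with a map $c \colon X \to BX$.
A \emph{homomorphism} from $(X,c)$ to $(Y,d)$ is a map $h \colon X \to Y$ with $Bh \circ c = d \circ h$.
These form the category $\coalg{B}$. Two states are \emph{behaviourally equivalent}, written $x \sim y$,
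if homomorphisms into a common coalgebra identify them. A coalgebra is \emph{simple} if its equivalent
states are equal. For instance, a final coalgebra is simple.

We use the following standard facts, which hold for every set functor~\cite{Gumm99}.
The relation $\sim$ is an equivalence, and it is preserved and reflected by homomorphisms.
The quotient of a coalgebra by $\sim$ is a simple coalgebra, and the quotient map is a homomorphism.
If $(Z,\zeta)$ is simple, then there is at most one homomorphism $X \to Z$, and there is one precisely
if each state of $X$ is equivalent to a state of $Z$. Homomorphisms out of $Z$ are injective.
In particular $\zeta$ is injective, as it is a homomorphism to $(BZ,B\zeta)$.

\subsection{Ordered functors}

Throughout the paper, $B$ is an \emph{ordered functor} in the following sense (cf.~\cite{HJ04,Rot17}).
Each $BX$ is a pointed DCPO, with partial order $\sqsubseteq$ and least element $\bot$, and each $Bh$
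preserves $\bot$ and directed suprema. A \emph{lax homomorphism} from $(X,c)$ to $(Y,d)$ is a map $k$ with
$Bk \circ c \sqsubseteq d \circ k$.

The coalgebra structures on a fixed set form a pointed DCPO. Recall that a monotone map $\varphi$ on a pointed
DCPO has a least fixed point, which lies below every $c$ with $\varphi(c) \sqsubseteq c$.
It belongs to every subset that contains $\bot$ and is closed under $\varphi$ and directed suprema.
We refer to the latter as \emph{fixed point induction}.

\begin{example}\label{ex:functors}
Labelled transition systems are coalgebras for $\pow(A \times -)$, ordered by inclusion.
Weighted systems are coalgebras for $[0,\infty]^{A \times -}$, ordered pointwise, where $Bh$ sums the
weights over the fibres of $h$. Restricting to total weight at most $1$ gives subprobabilistic systems.
Any functor $G+1$ is ordered by putting the extra point below all others.

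Two-player games are modelled by the monotone neighbourhood functor. It sends $X$ to the set of upward closed families
of subsets of $X$, ordered by inclusion, and $Bh(N) = \{U \mid h^{-1}(U) \in N\}$.
This functor does not preserve weak pullbacks~\cite{HK04}.
\end{example}

\subsection{Terms with recursion}

Fix a set $\Var$ of variables and a signature, that is, a set of operators $\sigma$ with arities
$\mathsf{ar}(\sigma)$, which may be infinite. We identify the signature with the functor
$\Sigma X = \coprod_\sigma X^{\mathsf{ar}(\sigma)}$. Terms over a set $X$ of constants are generated by
\[
t ::= v \mid \cst{x} \mid \sigma(\vec{t}\,) \mid \rec{v}{S}
\]
where $v \in \Var$ and $x \in X$. In the last clause $S = (S_w)_{w \in V}$ is a family of terms with
$v \in V \subseteq \Var$. It stands for the equations $w = S_w$, and binds the variables in $V$.

Let $TX$ be the set of closed terms over $X$. It is a $\Sigma$-algebra, and $T$ is a monad. The unit is
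$\eta(x) = \cst{x}$, and the multiplication $\mu$ replaces each constant $\cst{t}$ by the term $t$.
The \emph{unfolding} of a closed term $\rec{v}{S}$ is the closed term $S_v[\rec{w}{S}/w]_{w \in V}$.
Only closed terms are ever substituted, so no variables are captured. Replacing constants by closed
terms commutes with the unfolding of $\rec{v}{S}$.

\section{Nested similarity}\label{sec:nested}

In this section $(Z,\zeta)$ is a simple coalgebra. Nothing here depends on a language.

\begin{definition}\label{def:span}
Let $R \subseteq Z \times Z$. An \emph{$R$-span} is a coalgebra $X$ with a homomorphism
$h \colon X \to Z$ and a lax homomorphism $k \colon X \to Z$ such that $h \mathrel{R} k$.
We write $z \lesssim_R z'$ if $z = h(x)$ and $z' = k(x)$ for some $R$-span $(X,h,k)$ and some $x \in X$.
\end{definition}

Clearly ${\lesssim_R} \subseteq R$. If $R$ is reflexive then so is $\lesssim_R$, by the span $(Z,\id,\id)$.
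A coproduct of $R$-spans is an $R$-span, so any family of pairs in $\lesssim_R$ is witnessed by a single span.
The next lemma is how we pass from inequalities to equalities.

\begin{lemma}\label{lm:antisym}
If $R \subseteq {\lesssim_R}$ and the transitive closure of $R$ is symmetric, then $R \subseteq \Delta_Z$.
\end{lemma}
\begin{proof}
Let $e \colon Z \to Q$ be the quotient by the equivalence generated by $R$. Suppose $z \mathrel{R} z'$.
Take an $R$-span $((X,c),h,k)$ and a state $x$ with $h(x) = z$ and $k(x) = z'$. Since $e \circ h = e \circ k$,
\[
Be(\zeta(z)) = B(e \circ h)(c(x)) = B(e \circ k)(c(x)) \sqsubseteq Be(\zeta(z')) \,.
\]
There is also a finite $R$-path from $z'$ to $z$, and applying the inequality along it gives
$Be(\zeta(z')) \sqsubseteq Be(\zeta(z))$. Hence $Be \circ \zeta$ is constant on the fibres of $e$.
It therefore induces a coalgebra on $Q$ for which $e$ is a homomorphism. As $Z$ is simple, $e$ is injective.
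\end{proof}

For ordinals $\alpha$ we define relations $R_\alpha$ on $Z$, abbreviating $\lesssim_{R_\alpha}$ by $\lesssim_\alpha$:
\[
R_0 = Z \times Z, \qquad
R_{\alpha+1} = {\lesssim_\alpha} \cap {\gtrsim_\alpha}, \qquad
R_\beta = \bigcap_{\alpha < \beta} R_\alpha \quad (\beta \text{ a limit}).
\]
We neither assume nor need that these relations are transitive.

\begin{lemma}\label{lm:collapse}
The relations $R_\alpha$ are reflexive and symmetric, and $R_\alpha = \Delta_Z$ for all sufficiently large $\alpha$.
\end{lemma}
\begin{proof}
The first claim follows by induction. The sequence decreases, since ${\lesssim_\alpha} \subseteq R_\alpha$.
So $R_\alpha = R_{\alpha+1} \subseteq {\lesssim_\alpha}$ for some $\alpha$, and Lemma~\ref{lm:antisym} applies.
\end{proof}

\begin{definition}\label{def:canonical}
Let $V$ be a set and $f \colon Z^V \to Z^V$ a function. A fixed point $p$ of $f$ is \emph{canonical}
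if, for every fixed point $q$ of $f$ and every ordinal $\alpha$,
\[
p \mathrel{R_\alpha} q \quad \text{implies} \quad p \lesssim_\alpha q \,.
\]
\end{definition}

\begin{lemma}\label{lm:unique}
Let $p$ and $p'$ be canonical fixed points of $f$ and $f'$ respectively. If $f(p') = p'$ and $f'(p) = p$,
then $p = p'$. In particular, a function has at most one canonical fixed point.
\end{lemma}
\begin{proof}
We show $p \mathrel{R_\alpha} p'$ by induction on $\alpha$. The base and limit cases are trivial.
If $p \mathrel{R_\alpha} p'$ then canonicity of $p$ gives $p \lesssim_\alpha p'$, and canonicity of $p'$ gives
$p' \lesssim_\alpha p$. Thus $p \mathrel{R_{\alpha+1}} p'$. Now use Lemma~\ref{lm:collapse}.
\end{proof}

We write $\fix(f)$ for the canonical fixed point of $f$, if it exists. It can be found by elimination.
Start with all fixed points, and at stage $\alpha$ keep those that are $\lesssim_\alpha$-below all remaining ones.
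By induction, $\fix(f)$ is never removed, and everything that reaches stage $\alpha$ is $R_\alpha$-related to it.
So it is the only survivor.

\begin{example}\label{ex:nested-lts}
For labelled transition systems, $\lesssim_R$ is the greatest simulation contained in $R$.
Indeed, the image of a span is a simulation. Conversely, a simulation becomes a span if we give each of its pairs
all joint transitions that stay inside it. So $\lesssim_0$ is similarity, and $R_n$ is $n$-nested simulation
equivalence~\cite{GV92}.

The solutions $p$ and $q$ of~\eqref{eq:ambiguous} simulate each other, so the first stage does not
separate them. The second does. We have $p \lesssim_1 q$, by the simulation $\{(p,q)\}$. But
$q \not\lesssim_1 p$, because $q \xrightarrow{\la} 0$ and $(0,p) \notin R_1$.
\end{example}

\section{Monotone specifications}\label{sec:spec}

A set of rules computes the behaviour of $\sigma(\vec{x})$ from a given transition structure, and uses
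operators to build the targets. We take this as the definition.

\begin{definition}\label{def:spec}
A \emph{monotone specification} $\rho$ assigns to each algebra $a \colon \Sigma X \to X$ and each
coalgebra $c \colon X \to BX$ on the same set a map $\rho(a,c) \colon \Sigma X \to BX$. For every algebra homomorphism
$h \colon (X,a) \to (Y,b)$, and all coalgebras $c$ on $X$ and $d$ on $Y$, we require:
\begin{align}
Bh \circ c \sqsubseteq d \circ h \quad &\text{implies} \quad Bh \circ \rho(a,c) \sqsubseteq \rho(b,d) \circ \Sigma h \,, \label{eq:lax}\\
Bh \circ c \sqsupseteq d \circ h \quad &\text{implies} \quad Bh \circ \rho(a,c) \sqsupseteq \rho(b,d) \circ \Sigma h \,. \label{eq:oplax}
\end{align}
\end{definition}

Taking $h = \id$ shows that $\rho(a,c)$ is monotone in $c$. If $h$ is also a coalgebra homomorphism,
then both conclusions hold, so $Bh \circ \rho(a,c) = \rho(b,d) \circ \Sigma h$.

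\begin{example}\label{ex:bigsos}
Suppose $B$ preserves weak pullbacks and has a cofree comonad $B^\infty$, and let $\Sigma^*$ be the free monad on $\Sigma$.
A monotone biGSOS specification~\cite{Rot17} is a natural transformation
$\varrho \colon \Sigma B^\infty \Rightarrow B\Sigma^*$ that sends arguments related by similarity $\lesssim$ to results related by
$\sqsubseteq$. Put $\rho(a,c) = Ba^* \circ \varrho_X \circ \Sigma c^\infty$, where $a^*$ and $c^\infty$ are the
inductive and coinductive extensions. Lemma~4 of~\cite{Rot17} states that $Bh \circ c \sqsubseteq d \circ h$
implies $B^\infty h \circ c^\infty \lesssim d^\infty \circ h$, and likewise for the reverse inequalities. Hence
\[
Bh \circ \rho(a,c) = Bb^* \circ \varrho_Y \circ \Sigma(B^\infty h \circ c^\infty)
\sqsubseteq Bb^* \circ \varrho_Y \circ \Sigma(d^\infty \circ h) = \rho(b,d) \circ \Sigma h \,.
\]
This proves~\eqref{eq:lax}, and~\eqref{eq:oplax} is dual. Definition~\ref{def:spec} builds in what that lemma
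provides, which is why we need neither weak pullback preservation nor a cofree comonad.
\end{example}

\begin{example}\label{ex:rules}
A pure tyft rule~\cite{GV92} has the form
\[
\frac{\{t_j \xrightarrow{\ell_j} y_j\}_{j \in J}}{\sigma(\vec{x}) \xrightarrow{\ell} t}
\]
where the variables $\vec{x}$ and $y_j$ are distinct, $J$ is well-ordered, and all terms are recursion-free.
Each $t_j$ uses only $\vec{x}$ and earlier $y_i$, and $t$ uses only $\vec{x}$ and the $y_j$.
For a set of such rules, let $\rho(a,c)$ collect the conclusions of all instances whose premises hold in $(X,a,c)$.
Condition~\eqref{eq:lax} holds because $h$ then maps instances to instances. Under the hypothesis
of~\eqref{eq:oplax}, every transition from $h(x)$ lifts to one from $x$, so instances can be lifted by recursion on $J$.

For weighted systems take $J$ finite, and give each rule a coefficient in $[0,\infty]$. An instance
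contributes the product of the coefficient and the weights of its premises, and all contributions are added.
The hypothesis of~\eqref{eq:lax} gives
\[
\textstyle \sum_{y \in X} c(x)(\ell,y) \cdot g(h(y)) \;\leq\; \sum_{y' \in Y} d(h(x))(\ell,y') \cdot g(y')
\]
for every $g \colon Y \to [0,\infty]$. Applying this once for each premise, starting with the last,
proves~\eqref{eq:lax}. Condition~\eqref{eq:oplax} is dual. Rules that preserve the bound on total weight restrict
to subprobabilistic systems.
\end{example}

\begin{example}
For games, the two players' choice operators are specified by $c(x) \cup c(y)$ and $c(x) \cap c(y)$.
They are monotone since $Bh$ preserves unions and intersections. Playing two rounds at once is specified by
$\rho(a,c)(\sigma(x)) = \{U \mid \{y \mid U \in c(y)\} \in c(x)\}$.
If $h$ is lax, then $\{y \mid h^{-1}(U) \in c(y)\} \subseteq h^{-1}(\{y' \mid U \in d(y')\})$, and~\eqref{eq:lax}
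follows by upward closure. For~\eqref{eq:oplax} the inclusion is reversed.
\end{example}

\subsection{Least models}

From now on we fix a monotone specification $\rho$. We will need least models on several different carriers,
so we describe them uniformly. Let $FX = \Sigma X + X + BX$. An element of $FX$ is called an \emph{operation},
a \emph{jump} or a \emph{behaviour}, according to the summand. Define
\[
\step(a,c) = [\rho(a,c), c, \id] \colon FX \to BX \,.
\]
Conditions~\eqref{eq:lax} and~\eqref{eq:oplax} remain true with $\step$ and $F$ in place of $\rho$ and $\Sigma$.
On jumps the conclusion is the hypothesis, and on behaviours it is an equality.

\begin{definition}
A \emph{system} is a $\Sigma$-algebra $(X,a)$ with a map $u \colon X \to FX$. Its \emph{least model}
$\gamma_u \colon X \to BX$ is the least fixed point of the monotone map $\varphi_u(c) = \step(a,c) \circ u$.
\end{definition}

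\begin{lemma}\label{lm:park}
Let $(X,a,u)$ be a system, $k \colon (X,a) \to (Y,b)$ an algebra homomorphism and $d$ a coalgebra on $Y$. If
$\step(b,d) \circ Fk \circ u \sqsubseteq d \circ k$, then $k$ is a lax homomorphism from $\gamma_u$ to $d$.
\end{lemma}
\begin{proof}
Use fixed point induction on the set of all $c$ with $Bk \circ c \sqsubseteq d \circ k$.
It contains $\bot$ and is closed under directed suprema, since $Bk$ preserves these.
If $c$ belongs to it, then by~\eqref{eq:lax},
\[
Bk \circ \varphi_u(c) = Bk \circ \step(a,c) \circ u \sqsubseteq \step(b,d) \circ Fk \circ u \sqsubseteq d \circ k \,. \qedhere
\]
\end{proof}

The second lemma abstracts the two facts behind the lifting in~\cite{Rot17}: least models are
preserved by renaming of generators, and by substitution.

\begin{lemma}\label{lm:cover}
Let $(X,a,u)$ and $(Y,b,u')$ be systems, and $h \colon X \to Y$ an algebra homomorphism.
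Suppose that each $x \in X$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $u'(h(x)) = Fh(u(x))$;
\item[(ii)] $u(x)$ is a behaviour, and $Bh(u(x)) = \gamma_{u'}(h(x))$.
\end{enumerate}
Then $h$ is a homomorphism from $\gamma_u$ to $\gamma_{u'}$.
\end{lemma}
\begin{proof}
In both cases $\step(b,\gamma_{u'})(Fh(u(x))) = \gamma_{u'}(h(x))$. So
$Bh \circ \gamma_u \sqsubseteq \gamma_{u'} \circ h$ by Lemma~\ref{lm:park}.

For the converse, use fixed point induction for $\varphi_{u'}$ on the set of all $d$ with
$d \sqsubseteq \gamma_{u'}$ and $d \circ h \sqsubseteq Bh \circ \gamma_u$. It contains $\bot$ and is closed
under directed suprema. Let $d$ belong to it. Then $\varphi_{u'}(d) \sqsubseteq \gamma_{u'}$ by monotonicity.
If $x$ satisfies (i), then by~\eqref{eq:oplax},
\[
\varphi_{u'}(d)(h(x)) = \step(b,d)(Fh(u(x))) \sqsubseteq Bh(\step(a,\gamma_u)(u(x))) = Bh(\gamma_u(x)) \,.
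\]
If $x$ satisfies (ii), then
$\varphi_{u'}(d)(h(x)) \sqsubseteq \gamma_{u'}(h(x)) = Bh(u(x)) = Bh(\gamma_u(x))$.
\end{proof}

\section{Denotational semantics of recursion}\label{sec:den}

For a coalgebra $(X,c)$, the \emph{term system} on $TX$ sends
\begin{itemize}
\item $\sigma(\vec{t}\,)$ to the operation $\sigma(\vec{t}\,) \in \Sigma TX$;
\item $\rec{v}{S}$ to its unfolding, as a jump;
\item $\cst{x}$ to the behaviour $B\eta(c(x))$.
\end{itemize}
We denote its least model by $\overline{c}$. For $X = \emptyset$ this is the \emph{operational model} of the language.
In the case of tyft rules, it consists of the transitions provable from the rules and from~\eqref{eq:rec-rule}.

\begin{theorem}\label{thm:lifting}
The assignment $(X,c) \mapsto (TX,\overline{c})$ lifts the monad $(T,\eta,\mu)$ to $\coalg{B}$.
\end{theorem}
\begin{proof}
If $h$ is a coalgebra homomorphism, then $Th$ satisfies (i) of Lemma~\ref{lm:cover} at every term.
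For constants this is the equation $B\eta \circ d \circ h = BTh \circ B\eta \circ c$.
The unit is a homomorphism, since $\overline{c} \circ \eta = B\eta \circ c$.
The multiplication $\mu \colon TTX \to TX$ satisfies (i) at all terms that are not constants.
At a constant $\cst{t}$ it satisfies (ii), as $B\mu(B\eta(\overline{c}(t))) = \overline{c}(t)$.
\end{proof}

If $B$ has a cofree comonad, such a lifting is the same thing as a distributive law of $T$ over that
comonad~\cite{TP97}. It remains to explain what the recursion construct denotes.

\subsection{Semantic domains}

A \emph{semantic domain} is a simple coalgebra $(Z,\zeta)$ that admits a homomorphism
$\sem{-} \colon (TZ,\overline{\zeta}) \to (Z,\zeta)$. A final coalgebra is a semantic domain for every specification.
When there is no final coalgebra, as for $\pow(A \times -)$, a bounded substitute serves equally well.

\begin{lemma}\label{lm:domain}
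For each infinite cardinal $\nu$ there is a simple coalgebra that is a semantic domain for all
monotone specifications in which $\Var$, the set of operators and all arities have size at most $\nu$.
\end{lemma}
\begin{proof}
Let $\kappa = 2^\nu$. Take the coproduct of all coalgebras whose carrier is a subset of $\kappa$, and let $Z$
be its quotient by $\sim$. A term $t \in TZ$ has at most $\nu$ nodes. Hence $t = Th(t')$ for some
homomorphism $h \colon X \to Z$ with $|X| \leq \kappa$ and some $t' \in TX$. We have $t \sim t'$ by Theorem~\ref{thm:lifting}.
Since $|TX| \leq \kappa^\nu = \kappa$, the state $t'$ is equivalent to a state of $Z$.
\end{proof}

Fix a semantic domain $Z$. Homomorphisms into $Z$ are unique, so Theorem~\ref{thm:lifting} gives
\begin{equation}\label{eq:em}
\sem{-} \circ \eta = \id \qquad \text{and} \qquad \sem{-} \circ \mu = \sem{-} \circ T\sem{-} \,.
\end{equation}
Define an algebra $b \colon \Sigma Z \to Z$ by $b(\sigma(\vec{z}\,)) = \sem{\sigma(\cst{\vec{z}\,})}$.
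By~\eqref{eq:em}, $\sem{-}$ is an algebra homomorphism. It is also a coalgebra homomorphism, and so it commutes with $\rho$.
Since $\overline{\zeta}$ is given by $\rho$ on the terms $\sigma(\cst{\vec{z}\,})$, we obtain
\begin{equation}\label{eq:model}
\zeta \circ b = \rho(b,\zeta) \,.
\end{equation}
A recursion term and its unfolding have the same image under $\overline{\zeta}$. As $\zeta$ is injective,
they have the same image under $\sem{-}$.

For any function $k \colon X \to Z$, we write $k^\sharp = \sem{-} \circ Tk \colon TX \to Z$.
This is an algebra homomorphism with $k^\sharp \circ \eta = k$.

\begin{lemma}\label{lm:constants}
Let $u$ be a system on the algebra $TX$ that is defined like the term system on all terms other than constants.
Let $k \colon X \to Z$ satisfy $\step(b,\zeta)(Fk^\sharp(u(\cst{x}))) \sqsubseteq \zeta(k(x))$ for all $x \in X$.
Then $k^\sharp$ is a lax homomorphism from $\gamma_u$ to $\zeta$.
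\end{lemma}
\begin{proof}
We check the hypothesis of Lemma~\ref{lm:park}. At constants it is assumed. At a term $\sigma(\vec{t}\,)$
it holds by~\eqref{eq:model}. At a recursion term it holds because $k^\sharp$ identifies the term with its unfolding.
\end{proof}

Call a relation $R$ on $Z$ \emph{compatible} if $h \mathrel{R} k$ implies $h^\sharp \mathrel{R} k^\sharp$,
for all sets $X$ and functions $h,k \colon X \to Z$.

\begin{lemma}\label{lm:compatible}
All the relations $R_\alpha$ and $\lesssim_\alpha$ are compatible.
\end{lemma}
\begin{proof}
The full relation is compatible, and compatibility is preserved by converses and intersections.
So it suffices to show that $\lesssim_R$ is compatible whenever $R$ is.

Let $h,k \colon X \to Z$ with $h \lesssim_R k$. Choose a single $R$-span $((Y,d),h_0,k_0)$ and a map
$j \colon X \to Y$ with $h = h_0 \circ j$ and $k = k_0 \circ j$. We claim that
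$((TY,\overline{d}),h_0^\sharp,k_0^\sharp)$ is an $R$-span. The first leg is a homomorphism by Theorem~\ref{thm:lifting}.
The second is lax by Lemma~\ref{lm:constants}, because
$Bk_0^\sharp \circ B\eta \circ d = Bk_0 \circ d \sqsubseteq \zeta \circ k_0$.
Finally $h_0^\sharp \mathrel{R} k_0^\sharp$, since $R$ is compatible.
It follows that $h^\sharp = h_0^\sharp \circ Tj \lesssim_R k_0^\sharp \circ Tj = k^\sharp$.
\end{proof}

\subsection{Recursion denotes canonical fixed points}

Let $S = (S_v)_{v \in V}$ be a family of terms over $Z$ whose free variables lie in $V$. It defines a function
\[
f_S \colon Z^V \to Z^V, \qquad f_S(q)_v = \sem{S_v[\cst{q_w}/w]_{w \in V}} \,.
\]
We can now state the main result.

\begin{theorem}\label{thm:main}
The function $f_S$ has a canonical fixed point, and $\sem{\rec{v}{S}} = \fix(f_S)_v$ for all $v \in V$.
\end{theorem}
\begin{proof}
Put $p_v = \sem{\rec{v}{S}}$ and $W = T(Z+V)$. Let $S_v^\circ \in W$ be obtained from $S_v$ by replacing
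each free variable $w$ by the constant $\cst{w}$. Then $f_S(q)_v = [\id,q]^\sharp(S_v^\circ)$ for all $q \in Z^V$.

Define a system $u$ on $W$ as follows. On terms other than constants it is like the term system.
It sends $\cst{z}$ to the behaviour $\zeta(z)$, transported along the inclusion of $Z$ into $W$ as constants.
It sends $\cst{v}$ to the jump $S_v^\circ$. We show that $p$ induces a homomorphism out of $\gamma_u$,
and that every fixed point induces a lax one.

Let $\theta \colon W \to TZ$ replace each constant $\cst{v}$ by $\rec{v}{S}$.
The unfolding of $\rec{v}{S}$ is $\theta(S_v^\circ)$, so $\theta$ satisfies (i) of Lemma~\ref{lm:cover} at $\cst{v}$.
It also does so at all other terms, and hence is a homomorphism from $\gamma_u$ to $\overline{\zeta}$.
By~\eqref{eq:em} we have $\sem{-} \circ \theta = [\id,p]^\sharp$. Thus $[\id,p]^\sharp$ is a homomorphism
from $\gamma_u$ to $\zeta$. Moreover $p$ is a fixed point, since
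\[
p_v = \sem{\theta(S_v^\circ)} = [\id,p]^\sharp(S_v^\circ) = f_S(p)_v \,.
\]

Next, let $q$ be any fixed point of $f_S$. We apply Lemma~\ref{lm:constants} to $k = [\id,q]$.
At $\cst{z}$ both sides of its hypothesis equal $\zeta(z)$. At $\cst{v}$ the left-hand side is
$\zeta(k^\sharp(S_v^\circ)) = \zeta(f_S(q)_v) = \zeta(q_v)$, as required.
So $[\id,q]^\sharp$ is a lax homomorphism from $\gamma_u$ to $\zeta$.

Finally, suppose $p \mathrel{R_\alpha} q$. Then $[\id,p] \mathrel{R_\alpha} [\id,q]$ by reflexivity, and
$[\id,p]^\sharp \mathrel{R_\alpha} [\id,q]^\sharp$ by Lemma~\ref{lm:compatible}.
These two maps therefore make $(W,\gamma_u)$ into an $R_\alpha$-span.
Evaluating them at $\cst{v}$ gives $p_v \lesssim_\alpha q_v$. Hence $p$ is canonical.
\end{proof}

The denotational semantics can now be written down in the usual way. For a term $t$ without constants and
an environment $e \colon \Var \to Z$, define
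\begin{align*}
D(v)(e) &= e(v) \,,\\
D(\sigma(\vec{t}\,))(e) &= b(\sigma(D(\vec{t}\,)(e))) \,,\\
D(\rec{v}{S})(e) &= \fix\big(q \mapsto (D(S_w)(e[V \mapsto q]))_{w \in V}\big)_v \,.
\end{align*}

\begin{corollary}\label{cor:den}
$D(t)(e)$ is always defined, and equals $\sem{t[\cst{e(v)}/v]_{v \in \Var}}$.
Two closed terms have the same denotation if and only if they are behaviourally equivalent in the operational model.
\end{corollary}
\begin{proof}
We use induction on $t$. Variables are covered by~\eqref{eq:em}, and operators by the fact that $\sem{-}$ is an algebra homomorphism.
For $\rec{v}{S}$, let $S'$ be obtained from $S$ by substituting $\cst{e(w)}$ for the free variables $w \notin V$.
By the induction hypothesis the argument of $\fix$ is $f_{S'}$, so Theorem~\ref{thm:main} applies.
On closed terms $D$ is thus the composite of the homomorphisms $T\emptyset \to TZ \to Z$, and $Z$ is simple.
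\end{proof}

Following~\cite{vG17}, $\sim$ is a \emph{full congruence} if it is preserved by the operators, and
$\rec{v}{S} \sim \rec{v}{S'}$ holds whenever all closed instances of $S_w$ and $S'_w$ are equivalent,
for each $w$. It turns out that two instances are enough.

\begin{corollary}\label{cor:full}
Let $S$ and $S'$ be indexed by $V$, with no constants and no free variables outside $V$. Suppose
$S_w[r] \sim S'_w[r]$ for all $w \in V$, for each of the two substitutions $r(v) = \rec{v}{S}$ and $r(v) = \rec{v}{S'}$.
Then $\rec{v}{S} \sim \rec{v}{S'}$ for all $v \in V$. In particular, behavioural equivalence on the operational model
of any monotone specification is a full congruence.
\end{corollary}
\begin{proof}
Choose a semantic domain, by Lemma~\ref{lm:domain}. The operators preserve $\sim$ by Corollary~\ref{cor:den}.
Let $p = \fix(f_S)$ and $p' = \fix(f_{S'})$. For the first substitution $r$, Theorem~\ref{thm:main}
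and~\eqref{eq:em} give
\[
f_{S'}(p)_w = \sem{S'_w[r]} = \sem{S_w[r]} = f_S(p)_w = p_w \,.
\]
Symmetrically $f_S(p') = p'$. Hence $p = p'$ by Lemma~\ref{lm:unique}.
\end{proof}

\paragraph{Laws of recursion}
Although $\fix$ is not a least fixed point operator, it obeys the same laws on definable functions.
Let $\tree(t)$ be the possibly infinite tree obtained from $t \in TX$ by unfolding all recursion.
We place a leaf $\bot$ wherever unfolding never exposes an operator or a constant.

\begin{theorem}\label{thm:tree}
Let $(X,c)$ be a coalgebra and $t,t' \in TX$. If $\tree(t) = \tree(t')$ then $t \sim t'$.
\end{theorem}
\begin{proof}
Let $u$ be the term system. Define $u'(t) = u(t_0)$, where $t_0$ is the first term that is not a recursion term
in the sequence of unfoldings starting at $t$. If there is none, let $u'(t)$ be the behaviour $\bot$.
The map $u'$ agrees with $u$ on the other terms, and takes the same value on a recursion term and its unfolding.
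So $\gamma_{u'}$ is a fixed point of $\varphi_u$. Conversely $\varphi_{u'}(\gamma_u) \sqsubseteq \gamma_u$,
since $\gamma_u(t) = \gamma_u(t_0)$ whenever $t_0$ exists. Hence $\gamma_{u'} = \gamma_u$.

The set of all trees is a system too: treat operators and constants as in the term system, and send the leaf $\bot$ to
the behaviour $\bot$. Then $\tree$ is an algebra homomorphism satisfying (i) of Lemma~\ref{lm:cover} with respect to $u'$.
So it is a coalgebra homomorphism, and the result follows.
\end{proof}

For finite arities and finite systems, the identities that hold between unfolded trees are exactly those of
iteration theories~\cite{BE93}. All of them are therefore valid in every monotone specification.

\section{Recursion at higher types}\label{sec:higher}

So far recursion defines processes. It is also common to define operators, or functionals on operators, by
recursion. In this section all arities are finite. We consider the simply typed $\lambda$-calculus with ground type $o$,
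a constant $\sigma \colon o \to \cdots \to o \to o$ for each operator, and constants
$Y \colon (\tau \to \tau) \to \tau$ for all types $\tau$. Let $\Lambda_\tau$ be the set of closed terms of type $\tau$,
up to renaming of bound variables.

The set $\Lambda_o$ is a $\Sigma$-algebra, and each of its elements has one of three forms. We make it into a system by sending
$\sigma\,\vec{t}$ to the operation $\sigma(\vec{t}\,)$, and by the jumps
\[
(\lambda x.s)\,t\,\vec{t} \;\mapsto\; s[t/x]\,\vec{t} \qquad \text{and} \qquad
Y\,t\,\vec{t} \;\mapsto\; t\,(Y t)\,\vec{t} \,.
\]
Let $\gamma$ be its least model. From now on $(Z,\zeta)$ is the quotient of $(\Lambda_o,\gamma)$ by $\sim$,
with quotient map $[-]$. Since $\zeta$ is injective, $[t] = [t_1]$ whenever $t$ jumps to $t_1$.

\begin{lemma}\label{lm:ground}
There is an algebra $b \colon \Sigma Z \to Z$ such that $[-]$ is an algebra homomorphism and $\zeta \circ b = \rho(b,\zeta)$.
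\end{lemma}
\begin{proof}
For a coalgebra $X$, regard the set $\Sigma^* X \subseteq TX$ of recursion-free terms as a system, by restricting the term system.
Evaluation $\Sigma^*\Lambda_o \to \Lambda_o$ is a homomorphism of least models by Lemma~\ref{lm:cover},
using (ii) at constants and (i) elsewhere. So is $\Sigma^*[-] \colon \Sigma^*\Lambda_o \to \Sigma^* Z$, using (i).
If $\vec{t} \sim \vec{s}$, then the second map identifies $\sigma(\cst{\vec{t}\,})$ and $\sigma(\cst{\vec{s}\,})$.
Applying the first gives $\sigma\,\vec{t} \sim \sigma\,\vec{s}$, so $b$ is well defined.
The equation for $\zeta \circ b$ holds for the corresponding structures on $\Lambda_o$. It transfers to $Z$ because $[-]$ is a surjective
homomorphism of both algebras and coalgebras.
\end{proof}

For closed terms of the same type, write $t \simeq t'$ if $t\,\vec{s} \sim t'\,\vec{s}$ for all closed
arguments $\vec{s}$ that lead to ground type. Open terms are related by $\simeq$ if all their closed instances are.

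\begin{theorem}\label{thm:higher}
For every monotone specification with finite arities, $\simeq$ is preserved by application and abstraction.
In particular, $f \simeq f'$ implies $Yf \simeq Yf'$ at every type.
\end{theorem}
\begin{proof}
We recall Howe's closure $H$, a relation between terms of the same type in the same typing context.
Let $\widehat{H}$ relate each variable and constant to itself, $\lambda x.s$ to $\lambda x.s'$ if $s \How s'$,
and $s\,t$ to $s'\,t'$ if $s \How s'$ and $t \How t'$. Then $H$ is defined inductively by: $t \How t'$ if
$t \mathrel{\widehat{H}} t'' \simeq t'$ for some $t''$. As $\simeq$ is an equivalence that is stable under
substitution, $H$ has the following standard properties~\cite{Howe96,Pitts11}.
\begin{enumerate}
\item[(a)] $H$ is reflexive and preserved by application and abstraction, and $t \How t' \simeq t''$ implies $t \How t''$.
\item[(b)] If $s \How s'$ and $t \How t'$, then $s[t/x] \How s'[t'/x]$.
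\item[(c)] The transitive closure of $H$ is symmetric.
\end{enumerate}
By (a), $H$ contains $\simeq$. It suffices to show that $t \How t'$ implies $t \sim t'$ on $\Lambda_o$.
Indeed, by (a) and (b) we can close any $H$-related pair and apply it to arguments, so it then follows that $H = {\simeq}$.

First consider closed terms with $g\,t_1 \cdots t_n \How t'$, where $g$ is a constant or an abstraction.
There are closed terms $g'$ and $t_i'$ with
\[
g \mathrel{\widehat{H}} g', \qquad t_i \How t_i', \qquad g'\,t_1' \cdots t_n' \simeq t' \,.
\]
This follows by induction on $n$, because $\simeq$ is preserved by applying both sides to the same closed argument.
For $t \How t'$ in $\Lambda_o$ there are two consequences.
\begin{enumerate}
\item[(1)] If $t = \sigma\,t_1 \cdots t_n$, then $[t'] = b(\sigma([t_1'],\ldots,[t_n']))$ for some $t_i'$ with $t_i \How t_i'$.
\item[(2)] If $t$ jumps to $s$, then $s \How t'$.
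\end{enumerate}
For (2), note that $g'\,t_1' \cdots t_n'$ jumps to a term $s'$, and $s \How s'$ by (a) and (b).
Since $s' \sim g'\,t_1' \cdots t_n' \sim t'$, property (a) gives $s \How t'$.

Now let $P = \{(t,[t']) \mid t,t' \in \Lambda_o,\ t \How t'\}$. By (a), this is a subalgebra of $\Lambda_o \times Z$.
We make it into a system. If $t = \sigma\,t_1 \cdots t_n$, we send $(t,[t'])$ to the operation
$\sigma((t_1,[t_1']),\ldots,(t_n,[t_n']))$, for some choice of $t_i'$ as in (1).
If $t$ jumps to $s$, we let $(t,[t'])$ jump to $(s,[t'])$, which lies in $P$ by (2).
Equip $P$ with its least model.

The projection $\pi_1 \colon P \to \Lambda_o$ satisfies (i) of Lemma~\ref{lm:cover} everywhere, so it is a homomorphism.
The projection $\pi_2 \colon P \to Z$ satisfies the hypothesis of Lemma~\ref{lm:park}. At operations this follows from (1)
and Lemma~\ref{lm:ground}, and jumps do not change the second component. So $\pi_2$ is a lax homomorphism.
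Put $R = \{([t],[t']) \mid t,t' \in \Lambda_o,\ t \How t'\}$. Then $(P,[-] \circ \pi_1,\pi_2)$ is an $R$-span witnessing
$R \subseteq {\lesssim_R}$. The transitive closure of $R$ is symmetric by (c).
By Lemma~\ref{lm:antisym}, $R \subseteq \Delta_Z$.
\end{proof}

The sets $Z_\tau = \Lambda_\tau/{\simeq}$ thus form an extensional model of the calculus, with $Z_o = Z$.
In this model $Y$ is again determined by nested similarity. For $p,q \in Z_\tau$, write
$p \mathrel{R_\alpha^\tau} q$ if $g\,p \mathrel{R_\alpha} g\,q$ for all $g \in Z_{\tau \to o}$, and define
$\lesssim_\alpha^\tau$ from $\lesssim_\alpha$ in the same way.

\begin{theorem}\label{thm:higher-fix}
For $f \in Z_{\tau \to \tau}$, the element $Yf$ is the unique fixed point $p$ of $f$ such that
$p \mathrel{R_\alpha^\tau} q$ implies $p \lesssim_\alpha^\tau q$, for all fixed points $q \in Z_\tau$ of $f$ and all ordinals $\alpha$.
\end{theorem}
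\begin{proof}
Uniqueness is proved as in Lemma~\ref{lm:unique}. Here $R_\alpha^\tau$ is eventually the identity, because
the elements $g = \lambda x.x\,\vec{s}$ separate $Z_\tau$.

We represent $f$ and $q$ by closed terms. The term $Yf$ is a fixed point, since $Yf\,\vec{s}$ jumps to $f\,(Yf)\,\vec{s}$.
Add a constant $K$ of type $\tau$ to the calculus. Let $W$ be the system of closed ground terms of the extended calculus, with the
additional jumps $K\,\vec{s} \mapsto f\,K\,\vec{s}$, and equip it with its least model. Substituting $Yf$ for $K$ satisfies (i) of Lemma~\ref{lm:cover}
everywhere, so $h(t) = [t[Yf/K]]$ defines a homomorphism $W \to Z$.
The map $k(t) = [t[q/K]]$ satisfies the hypothesis of Lemma~\ref{lm:park}. At operations we use Lemma~\ref{lm:ground}.
At the new jumps we use $f\,q \simeq q$, and the other jumps are preserved by the substitution. So $k$ is lax.

For $t \in W$ and $g = \lambda x.t[x/K]$ we have $h(t) = [g\,(Yf)]$ and $k(t) = [g\,q]$. Hence, if
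$Yf \mathrel{R_\alpha^\tau} q$, then $(W,h,k)$ is an $R_\alpha$-span.
Evaluating it at $g\,K$, for arbitrary $g \in \Lambda_{\tau \to o}$, gives $Yf \lesssim_\alpha^\tau q$.
\end{proof}

\section{Future work}

We have shown that, for monotone specifications over an ordered functor, the final coalgebra supports a
denotational semantics of unrestricted recursion. For recursively defined processes, both the semantic domain and the
fixed point operator are independent of the language. At higher types this is only partly achieved: the sets $Z_\tau$
consist of definable elements, and we do not have a description of them that avoids syntax.
A first step would be an intrinsic characterisation of a class of functions on behaviours that have canonical fixed points.

Negative premises are outside the scope of this paper, since with them an equation may have no solution at all.
It would also be useful to replace $\Set$ by nominal sets, presheaves or measurable spaces, so as to cover
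name passing and continuous probability.

\end{document}
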